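\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}

\def\Om{\Omega}
\def\e{\varepsilon}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\E{\mathcal{E}}
\def\I{\mathcal{I}}
\def\one{\mathbf{1}}
\def\dom{\textup{dom}\,}
\def\ran{\textup{ran}\,}
\def\Div{\textup{div}\,}
\def\half{\frac{1}{2}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{On gradient flows which coincide with their resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The gradient flow of $\int|\Div u|$ is known to be given, at each time, by a
single obstacle problem: equivalently, it coincides with its resolvent.
We determine all the functionals $\int F(Lu)$ with this property, where $F$ is a
finite convex function and $L$ is a homogeneous differential operator with
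constant coefficients. The operator must have order one, $F$ must be a translate
of the support function of a product of non-obtuse simplices, and $LL^*$ must act as a
scalar operator on each factor. In every other case the flow and the resolvent
differ, at arbitrarily small times, for a residual set of initial data.
We also characterize the property for convex functionals on a Hilbert space, and
obtain an obstacle representation for a class of vector-valued Hele-Shaw flows.
\end{abstract}

\section{Introduction}
We study the $L^2$-gradient flow of convex functionals of the form
\begin{equation}\label{func}
J(u)=\int_\Om F(Lu)\,dx ,
\end{equation}
where $\Om\subseteq\R^N$ is a nonempty open set, $u$ is vector-valued, and $L$ is a
homogeneous differential operator of arbitrary order with constant coefficients.
We say that $J$ has the \emph{resolvent property} if, for every initial datum $u_0$ and
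every $t>0$, the solution at time $t$ is the minimizer of
\begin{equation}\label{rof}
J(u)+\frac{1}{2t}\|u-u_0\|^2 .
\end{equation}

Briani, Chambolle, Novaga and Orlandi introduced in \cite{BCNO} the flows of the
functionals $J_k(\omega)=\int|{\rm d}\omega|$ on $k$-forms. Their main result
\cite[Theorem~1]{BCNO} is that $J_{N-1}$, that is $\int|\Div u|$, has the resolvent
property. The dual of \eqref{rof} is then the obstacle problem associated with the
Hele-Shaw flow \cite{ElJa,Gu}. Sufficient conditions in finite dimension are
given in \cite{Steidl,BGMEC,KSS}. The most general result we know of is due to
Bungert, Burger, Chambolle and Novaga \cite{BBCN}: an absolutely one-homogeneous
functional has the property if its subgradients of minimal norm are eigenvectors.
They verify this condition for the one-dimensional Total Variation and for functionals built
on the divergence and the rotation. For the Total Variation in higher
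dimension the identity holds for special data \cite{ACC,Jal,LMM}, but fails in general
\cite{Jal} (see \cite{KSS} for graphs). The flow of \eqref{func} for a general first
order operator is studied in \cite{Meyer}.

Here we give conditions which are both necessary and sufficient. We first show that the
condition of \cite{BBCN} is necessary, and that a suitable form of it characterizes the
resolvent property without any homogeneity assumption. Our main result,
Theorem~\ref{main}, is then the complete list of the functionals \eqref{func} which have
the property. It requires no ellipticity of $L$, no growth, symmetry or smoothness
of $F$, and no regularity of $\Om$. The list contains new vector-valued examples, such as
$\int\max\{0,\Div u_1,\dots,\Div u_m\}$. Outside the list the identity fails
for generic data. In particular $J_k$ has the property only for $k=N-1$,
whatever norm is used on forms. Operators with lower order terms or variable coefficients,
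and integrands taking the value $+\infty$, are not considered.

The paper is organized as follows. In Section~\ref{secgrad} we prove the abstract
characterization, and in Section~\ref{secdual} we collect the duality estimates which are used
afterwards. Section~\ref{secint} contains the classification: sufficiency is proved in
Section~\ref{secobst}, and necessity in Sections~\ref{secper}--\ref{secstrip}.
In Section~\ref{secex} we apply it to norms, to differential forms and to the Hele-Shaw flow.

\section{Gradient flow and resolvent}\label{secgrad}

Let $J:H\to(-\infty,+\infty]$ be convex and lower semicontinuous, with dense domain in a
real Hilbert space $H$. We denote by $S_t$ the semigroup generated by $-\partial J$, by
$R_t=({\rm Id}+t\partial J)^{-1}$ the resolvent, so that $R_tu_0$ minimizes \eqref{rof},
and by $\partial^0J(u)$ the element of minimal norm of $\partial J(u)$.

We use the following facts from \cite{Brezis}. The maps $S_t$ and $R_t$ are
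$1$-Lipschitz, and $S_tf=\lim_n (R_{t/n})^nf$. If $f\in\dom\partial J$, then
$(f-R_tf)/t\to\partial^0J(f)$ as $t\to0$. The curve $u(t)=S_tf$ is continuous on
$[0,\infty)$ and $J(u(t))\le J(f)$. Both $u$ and $J(u)$ are locally Lipschitz on $(0,\infty)$, with
\[
u'(t)=-p(t),\qquad \frac{d}{dt}J(u(t))=-\|p(t)\|^2\qquad\text{a.e., where }
p(t)=\partial^0J(u(t)).
\]
The recession functional is $J^\infty(w)=\sup\{\la q,w\ra:\,q\in\dom J^*\}$.
It satisfies $J(u+w)\le J(u)+J^\infty(w)$, and it equals $J$ when $J$ is positively
one-homogeneous.

\begin{theorem}\label{abstract}
The following are equivalent:
\begin{itemize}
\item[\rm(a)] $S_t=R_t$ for all $t>0$;
\item[\rm(b)] $R_{t+s}=R_sR_t$ for all $s,t>0$;
\item[\rm(c)] for all $u\in\dom\partial J$, the vector $p=\partial^0J(u)$ satisfies
$\la p,q-p\ra\le0$ for every $q\in\dom J^*$, that is, $J^\infty(p)=\|p\|^2$;
\item[\rm(d)] $J(f)=J(R_tf)+J^\infty(f-R_tf)$ for all $f\in\dom J$ and $t>0$.
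\end{itemize}
\end{theorem}

\begin{proof}
Clearly (a) implies (b). Assume (b), and let $p=\partial^0J(u)$, $\lambda>0$,
$f=u+2\lambda p$ and $g=R_\lambda f$. Then $u=R_{2\lambda}f=R_\lambda g$, so that
\[
q_1:=\frac{f-g}{\lambda}\in\partial J(g),\qquad q_2:=\frac{g-u}{\lambda}\in\partial J(u),
\qquad q_1+q_2=2p .
\]
By monotonicity $\la q_1-q_2,q_2\ra\ge0$. This reads $\la p-q_2,q_2\ra\ge0$, and gives
$\|q_2\|\le\|p\|$. Hence $q_2=p=q_1$, and $p\in\partial J(u+\lambda p)$. It follows that
$J^*(q)\ge J^*(p)+\la u+\lambda p,q-p\ra$ for all $q$, and (c) is obtained by letting
$\lambda\to\infty$.

For the other implications we observe that, for $f,g\in\dom J$,
\begin{equation}\label{incl}
J(f)\ge J(g)+J^\infty(f-g)\quad\Longrightarrow\quad\partial J(f)\subseteq\partial J(g).
\end{equation}
Indeed, if $q\in\partial J(f)$ then
$J(g)+J^*(q)\le J(f)+J^*(q)-\la q,f-g\ra=\la q,g\ra$.

Assume (c) and let $u(t)=S_tf$. For $0<s<t$ we have
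\begin{equation}\label{dissip}
J(u(s))-J(u(t))=\int_s^tJ^\infty(p(\tau))\,d\tau\ \ge\ J^\infty(u(s)-u(t)).
\end{equation}
By \eqref{incl}, $p(s)$ belongs to the closed convex set $\partial J(u(t))$. Averaging in
$s$ we find $(f-u(t))/t\in\partial J(u(t))$, which is (a). If $f\in\dom J$, we let $s\to0$
in \eqref{dissip} and get the inequality $\ge$ in (d). The opposite one always holds.

Finally assume (d), and let $g=R_tf$. By (d) applied to $g$ and by \eqref{incl},
$(f-g)/t\in\partial J(g)\subseteq\partial J(R_sg)$. Since also
$(g-R_sg)/s\in\partial J(R_sg)$, we get $f-R_sg\in(t+s)\partial J(R_sg)$, which is (b).
\end{proof}

\begin{remark}\rm
If $J$ is one-homogeneous, (c) says that $p$ is an eigenvector: $p\in\partial J(p)$.
For absolutely one-homogeneous $J$, the implication (c)$\Rightarrow$(a) is the result of
\cite{BBCN} recalled above. The use of an inclusion of subdifferentials to compose
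proximal maps, as in the last step, goes back to Yu \cite{Yu}. Identity (d) is an abstract
counterpart of the Lewy--Stampacchia inequality \cite{LS}.
\end{remark}

\subsection{Dual formulation}\label{secdual}

Let $V,W$ be finite-dimensional Euclidean spaces, let $r\ge1$, and set
\[
L=\sum_{|\alpha|=r}L_\alpha\partial^\alpha,\qquad
L(\xi)=\sum_{|\alpha|=r}\xi^\alpha L_\alpha,\qquad
L^*=(-1)^r\sum_{|\alpha|=r}L_\alpha^T\partial^\alpha ,
\]
where $L_\alpha:V\to W$ are linear maps. Let $F:W\to[0,\infty)$ be convex with $F(0)=0$, so that
$F^*\ge F^*(0)=0$. We write $\sigma_B$ for the support function of a set $B$.

Besides $X=\Om$, we shall work on the torus $X=\T^d=\R^d/\mathbb Z^d$, where we allow
a shift $z\in W$. For $X=\Om$ we always take $z=0$. The precise meaning of \eqref{func} is
that, for $u\in L^2(X;V)$,
\begin{equation}\label{defJ}
J(u)=\sup\big\{\la u,L^*v\ra-\I(v):\ v\in C_c^\infty(X;W)\big\},\qquad
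\I(v)=\int_X \big(F^*(v)-z\cdot v\big).
\end{equation}
A partition of unity shows that, if $\zeta$ is continuous on an open set $X'$,
\begin{equation}\label{supF}
\int_{X'}F(\zeta)=\sup_{v\in C_c^\infty(X';W)}\int_{X'}\big(\zeta\cdot v-F^*(v)\big).
\end{equation}
Hence $J(u)=\int_XF(z+Lu)$ for smooth $u$, and $J$ has dense domain. By Jensen's inequality,
with $\rho_\delta$ a mollifier,
\begin{equation}\label{moll}
J(u)=\sup_{X'\Subset X}\ \liminf_{\delta\to0}\int_{X'}F\big(z+L(u*\rho_\delta)\big),
\end{equation}
and on the torus $J(u*\rho_\delta)\le J(u)$. When $r=1$, mollification also shows that
Lipschitz functions $v$ with compact support may be used in \eqref{defJ} and in the next
lemma. We set
\[
\Gamma(g,v)=J(g)+\I(v)-\la g,L^*v\ra\ \ge 0 .
\]
For $g\in C_c^\infty$ this equals $\int_X\gamma(z+Lg,v)$, where
$\gamma(\zeta,v)=F(\zeta)+F^*(v)-\zeta\cdot v$.

\begin{lemma}\label{dual}
Let $f\in L^2(X;V)$ and $t>0$.
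\begin{itemize}
\item[\rm(1)] For all $g$ and $v$ we have
$\|R_tf-g\|^2\le\E(g,v):=\|f-g-tL^*v\|^2+2t\,\Gamma(g,v)$.
\item[\rm(2)] If $X=\T^d$, the infimum of $\E(g,v)$ over smooth $g,v$ is zero.
\item[\rm(3)] If $(v_n)$ is a minimizing sequence for $\half\|f-tL^*v\|^2+t\I(v)$, then
$f-tL^*v_n\to R_tf$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u=R_tf$, $p=(f-u)/t\in\partial J(u)$ and $k=L^*v$. Then
\[
\|u-g\|^2=\la f-g-tk,u-g\ra+t\la k-p,u-g\ra .
\]
Since $\la k,u\ra\le J(u)+\I(v)$ and $\la p,g-u\ra\le J(g)-J(u)$, the last term is at most
$t\Gamma(g,v)$. Young's inequality gives (1).

The function $k\mapsto\inf\{\I(v):L^*v=k\}$ is convex and bounded below, and its conjugate
is $J$. Its lower semicontinuous envelope is therefore $J^*$, and there are $v_n$ with
$L^*v_n\to p$ and $\I(v_n)\to J^*(p)$. Taking $g_n=u*\rho_{1/n}$ we get (2). As $p$ minimizes
the strongly convex function $\half\|f-tk\|^2+tJ^*(k)$, we also get (3).
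\end{proof}

\section{The case of integral functionals}\label{secint}

From now on $J$ is the functional \eqref{defJ} on $L^2(\Om;V)$. By \eqref{moll}, $J$
does not change if we restrict $F$ to the span of the ranges of the maps $L(\xi)$, and then
factor out the lines on which $F$ vanishes. Leaving aside the case $J=0$, there is thus no loss in
assuming that
\begin{equation}\label{N}
W\neq\{0\}\text{ is spanned by }\bigcup_{\xi\in\R^N}\ran L(\xi),\qquad
F\text{ vanishes on no line through }0 .
\end{equation}
The second condition means that $\dom F^*$ has nonempty interior.

A polytope with nonempty interior in a Euclidean space is called \emph{non-obtuse} if the
outer normals of any two distinct facets satisfy $n\cdot n'\le0$. A simplex is non-obtuse
when its dihedral angles are at most $\pi/2$, and a segment always is. The following fact is
due to Coxeter \cite{Cox}; we recall the short proof.

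\begin{lemma}\label{cox}
A polytope is non-obtuse if and only if it is an orthogonal product of non-obtuse simplices.
\end{lemma}

\begin{proof}
Such a product is clearly non-obtuse. Conversely, split the normals $n_i$ into the connected
components of the graph defined by $n_i\cdot n_j\ne0$. This writes the polytope as an
orthogonal product, so we may assume the graph connected. If $\sum\lambda_in_i=0$ is a
nontrivial relation, then $|\sum|\lambda_i|n_i|^2\le|\sum\lambda_in_i|^2=0$. If
$\lambda_j=0$, taking the scalar product with $n_j$ shows that $n_j\cdot n_i=0$ whenever
$\lambda_i\ne0$. By connectedness no $\lambda_j$ vanishes. The space of relations has
therefore dimension at most one, and the polytope is a simplex.
\end{proof}

\begin{theorem}\label{main}
Assume \eqref{N}. The following are equivalent:
\begin{itemize}
\item[\rm(i)] $S_tu_0=R_tu_0$ for all $u_0\in L^2(\Om;V)$ and all $t>0$;
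\item[\rm(ii)] the set of data $u_0$ such that $S_tu_0=R_tu_0$ for all sufficiently small $t$
is not meagre in $L^2(\Om;V)$;
\item[\rm(iii)] $r=1$, and there exist a decomposition $W=W_1\oplus\dots\oplus W_m$,
Euclidean norms $|\cdot|_l$ on $W_l$, non-obtuse simplices $B_l$ in $(W_l,|\cdot|_l)$,
nonzero quadratic forms $q_l\ge0$ on $\R^N$ and a point $z_0\in W$, such that
\begin{gather}
F(z)=\sigma_B(z-z_0),\qquad B=B_1+\dots+B_m, \label{formF}\\
|L(\xi)^Tv|^2=\sum_{l=1}^m q_l(\xi)\,|v_l|_l^2\qquad
\text{for all }\xi\in\R^N,\ v=v_1+\dots+v_m,\ v_l\in W_l. \label{formL}
\end{gather}
\end{itemize}
\end{theorem}

Notice that (iii) does not involve $\Om$, and that it forces $L(\xi)$ to be onto for
almost every $\xi$. The implication (i)$\Rightarrow$(ii) is Baire's theorem. We prove first
that (iii) implies (i), and then that (ii) implies (iii).

\subsection{The obstacle problem}\label{secobst}

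Assume (iii). Then $F^*(v)=z_0\cdot v$ on $B$ and $F^*=+\infty$ elsewhere; in particular $0\in B$.
Let $(\cdot,\cdot)$ be the scalar product on $W$ associated with $\sum_l|v_l|_l^2$, for which
$B$ is non-obtuse. Fix $s,t>0$, and let $\pi$ be the projection onto $sB$ for this scalar product.

The proof in \cite{BCNO} compares two solutions by means of their minimum and maximum. The
next lemma replaces these operations. A related role of the angle condition is known in the
theory of isotone projections, see \cite{NN}.

\begin{lemma}\label{exchange}
If $a\in tB$ and $b\in(t+s)B$, then $b-\pi(b-a)\in tB$.
\end{lemma}

\begin{proof}
Write $B=\{v:(n_i,v)\le\beta_i\ \forall i\}$, where the $n_i$ are the normals of the facets.
Let $c=\pi(b-a)$ and $I=\{i:(n_i,c)=s\beta_i\}$. Then $b-a-c=\sum_{j\in I}\lambda_jn_j$ with
$\lambda_j\ge0$. If $i\in I$, we have $(n_i,b-c)\le(t+s)\beta_i-s\beta_i=t\beta_i$.
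If $i\notin I$, we have $(n_i,b-c)=(n_i,a)+\sum_{j\in I}\lambda_j(n_i,n_j)\le t\beta_i$.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}$\Rightarrow${\rm(i)}]
Let $Y_t$ be the set of Lipschitz maps $w:\Om\to tB$ with compact support, and let
\[
\Phi_f(w)=\half\|f-L^*w\|^2+\int_\Om z_0\cdot w\,dx .
\]
By Lemma~\ref{dual}(3), $f-L^*w_n\to R_tf$ along every minimizing sequence of $\Phi_f$ in $Y_t$.

Given $a\in Y_t$ and $b\in Y_{t+s}$, set $c=\pi(b-a)$, which belongs to $Y_s$ since $\pi(0)=0$.
Then $b':=a+c\in Y_{t+s}$, and $a':=b-c\in Y_t$ by Lemma~\ref{exchange}. Moreover
\[
a'+b'=a+b,\qquad b'-a'=(2\pi-{\rm Id})(b-a).
\]
Writing $q_l(\xi)=\sum_j(\eta_{lj}\cdot\xi)^2$, we get from \eqref{formL} and Plancherel's
identity
\[
\|L^*w\|^2=\sum_{l,j}\int_\Om|\partial_{\eta_{lj}}w_l|_l^2\,dx .
\]
The map $2\pi-{\rm Id}$ acts separately on each $W_l$, where it is $1$-Lipschitz. Hence
$\|L^*(b'-a')\|\le\|L^*(b-a)\|$, and the parallelogram identity yields
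\begin{equation}\label{submod}
\Phi_f(a')+\Phi_f(b')\le\Phi_f(a)+\Phi_f(b).
\end{equation}

Let now $(a_n)$ and $(b_n)$ be minimizing sequences of $\Phi_f$ in $Y_t$ and $Y_{t+s}$, and let
$c_n=\pi(b_n-a_n)$. By \eqref{submod}, $a_n+c_n$ is minimizing in $Y_{t+s}$. Thus
\[
f_n:=f-L^*a_n\to R_tf,\qquad f_n-L^*c_n\to R_{t+s}f .
\]
For every $c\in Y_s$ we have $a_n+c\in Y_{t+s}$, so that
$\Phi_{f_n}(c_n)\le\Phi_{f_n}(c)+o(1)$. As $L^*c_n$ is bounded, it follows that $(c_n)$ is
minimizing for $\Phi_{R_tf}$ in $Y_s$, whence $R_tf-L^*c_n\to R_sR_tf$. We have shown that
$R_{t+s}=R_sR_t$, and Theorem~\ref{abstract} applies.
\end{proof}

\subsection{Reduction to periodic functions}\label{secper}

In the rest of Section~\ref{secint} we assume (ii). Given an injective linear map
$M:\R^d\to\R^N$, let $L_\#$ be the operator on $\T^d$ with symbol $L_\#(\zeta)=L(M\zeta)$.
Given also $z\in W$, let $J_\#(u)=\int_{\T^d}F(z+L_\#u)$ in the sense of \eqref{defJ}.

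\begin{lemma}\label{transfer}
Every functional $J_\#$ has the resolvent property.
\end{lemma}

\begin{proof}
The sets $\{u_0:S_tu_0=R_tu_0\ \forall t\le1/n\}$ are closed, so by (ii) one of them contains a
nonempty open set $O$. By \eqref{N} we can write $z=\sum_jL(\xi_j)e_j$, and then the polynomial
$P(x)=\sum_j(\xi_j\cdot x)^re_j/r!$ satisfies $LP=z$. Modifying an element of
$O\cap C_c^\infty$ on a small ball, we find $\ell\in O\cap C_c^\infty(\Om;V)$ and a ball
$\Om_0\Subset\Om$ in which $L\ell=z$.

For a function $f$ on $\T^d$ let $f_\e(x)=f(M^Tx/\e)$. If $f\in L^1$, then $f_\e$ converges weakly
in $L^1(\Om_0)$ to the mean of $f$. For $f\in L^2(\T^d;V)$ set
$T_\e f=\ell+\e^r\one_{\Om_0}f_\e$. We claim that, $R^\#_t$ being the resolvent of $J_\#$,
\begin{equation}\label{claim}
\|R_{\e^{2r}t}\,T_\e f-T_\e R_t^\#f\|=o(\e^r)\qquad\text{as }\e\to0 .
\end{equation}
Take smooth $g,v$ on $\T^d$ with $\E_\#(g,v)<\infty$, where $\E_\#$ is the quantity of
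Lemma~\ref{dual} for $J_\#$. Take also $\chi\in C_c^\infty(\Om_0;[0,1])$ and
$\omega\in C_c^\infty(\Om\setminus\overline{\Om_0};W)$. We apply Lemma~\ref{dual}(1) in $\Om$,
with datum $T_\e f$ and time $\e^{2r}t$, to $g^\e=\ell+\e^r\chi g_\e$ and
$v^\e=\chi v_\e+\omega$. This gives
\begin{multline*}
\e^{-2r}\|R_{\e^{2r}t}T_\e f-g^\e\|^2\le
\big\|\one_{\Om_0}f_\e-\chi\,(g+tL_\#^*v)_\e+O(\e)\big\|^2\\
+2t\int_{\Om_0}\gamma\big(z+\chi(L_\#g)_\e+O(\e),\,\chi v_\e\big)
+2t\int_{\Om\setminus\Om_0}\gamma(L\ell,\omega),
\end{multline*}
where the terms $O(\e)$ are uniform and supported in a fixed compact set. Since $F$ is locally
Lipschitz and $F^*(\chi v_\e)\le F^*(v_\e)$, the upper limit of the right-hand side is at most
\[
|\Om_0|\,\E_\#(g,v)+\int_{\Om_0\cap\{\chi<1\}}C\,dx+2t\int_{\Om\setminus\Om_0}\gamma(L\ell,\omega),
\]
with $C$ independent of $\chi$ and $\omega$. The last two terms can be made arbitrarily small by the
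choice of $\chi$ and, thanks to \eqref{supF}, of $\omega$. Using
$\|g-R_t^\#f\|^2\le\E_\#(g,v)$, we conclude that
\[
\limsup_{\e\to0}\ \e^{-r}\|R_{\e^{2r}t}T_\e f-T_\e R_t^\#f\|\le2\big(|\Om_0|\,\E_\#(g,v)\big)^{1/2},
\]
and \eqref{claim} follows from Lemma~\ref{dual}(2).

For small $\e$, both $T_\e f$ and $R_{\e^{2r}t}T_\e f$ belong to $O$. Since $S_t$ is a semigroup, we get
$R_{\e^{2r}(t+s)}T_\e f=R_{\e^{2r}s}R_{\e^{2r}t}T_\e f$. The resolvents being $1$-Lipschitz,
\eqref{claim} gives $\|T_\e R^\#_{t+s}f-T_\e R_s^\#R_t^\#f\|=o(\e^r)$. This means that
$R^\#_{t+s}f=R_s^\#R_t^\#f$.
\end{proof}

\begin{lemma}\label{homog}
For every $\xi\ne0$ there exists $z_0\in\ran L(\xi)$ such that $F(z_0+\cdot)-F(z_0)$ is
positively one-homogeneous on $\ran L(\xi)$.
\end{lemma}

\begin{proof}
Let $G(e)=F(L(\xi)e)$ for $e\in V$. By Lemma~\ref{transfer} with $d=1$, the functional
$\int_\T G(\bar e+u^{(r)})$ has the resolvent property for every $\bar e\in V$. This remains true
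if we translate $G$ or add to it an affine function. Choose $v_1$ in the relative interior of
$\dom G^*$ and $e_1\in\partial G^*(v_1)$, and replace $G$ with
$e\mapsto G(e_1+e)-G(e_1)-v_1\cdot e$. Then $G\ge G(0)=0$, and $G^*$ is bounded on a ball
$\{v\in E:|v|\le\kappa\}$ of the space $E$ spanned by $\dom G^*$. We have to prove that
$G(\theta e)=\theta G(e)$ for $e\in V$ and $0<\theta<1$.

Let $J_\#(u)=\int_\T G(\theta e+u^{(r)})$ and $I=[0,\theta]$. Choose $f$ with
$\theta e+f^{(r)}=e\one_I$, so that $J_\#(f)=\theta G(e)$. Set $u=R_1^\#f$, $w=f-u$ and
$\mu=w^{(r)}$. Since $G$ is invariant under translations in $E^\perp$, $w$ takes its values in
$E$. By Theorem~\ref{abstract}(d),
\begin{equation}\label{dhom}
\theta G(e)=J_\#(u)+J_\#^\infty(w).
\end{equation}
For every smooth $\varphi$ with $\int G^*(\varphi)<\infty$ we have
\begin{equation}\label{test}
J_\#(u)\ge\la e\one_I-\mu,\varphi\ra-\int_\T G^*(\varphi),\qquad
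J_\#^\infty(w)\ge\la\mu,\varphi\ra ,
\end{equation}
the second inequality because $(-1)^r\varphi^{(r)}\in\dom J_\#^*$. In particular $\mu$ is a finite
measure, and clearly $\mu(\T)=0$.

Let $v\in\partial G(e)$, and let $\chi_j$ be smooth, with $\one_I\le\chi_j\le1$ and with supports
shrinking to $I$. Taking $\varphi=\chi_jv$ in the first inequality of \eqref{test}, we get
$J_\#(u)\ge\theta G(e)-v\cdot\mu(I)$. In the second one we take $\varphi=\chi_jv+\omega$, where
$\omega\in C_c^\infty(\T\setminus I;E)$ and $|\omega|\le\kappa$. Together with \eqref{dhom} this gives
\[
v\cdot\mu(I)+\kappa|\mu|(\T\setminus I)\ \le\ J_\#^\infty(w)\ \le\ v\cdot\mu(I).
\]
Hence $\mu$ vanishes outside $I$, so that $\mu(I)=0$ and $J_\#^\infty(w)=0$. Then
$J_\#(u)=J_\#(f)$, which forces $u=f$. Thus $f$ minimizes $J_\#$, and
$\theta G(e)\le J_\#(0)=G(\theta e)$. The opposite inequality follows from convexity.
\end{proof}

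By Lemma~\ref{homog}, $F$ has linear growth on each $\ran L(\xi)$. By convexity and \eqref{N} it has
linear growth on $W$. Therefore
\[
B:=\overline{\dom F^*}
\]
is a compact convex set with nonempty interior.

\begin{lemma}\label{recess}
Every functional $\int_{\T^d}\sigma_B(L_\#u)$ has the resolvent property.
\end{lemma}

\begin{proof}
Take $z=0$ in Lemma~\ref{transfer}. For $\lambda>0$, the resolvents
$R_t^\lambda f=R^\#_{\lambda t}(\lambda f)/\lambda$ of $J_\#(\lambda\,\cdot)/\lambda$ form a semigroup.
The corresponding integrand is at most $\sigma_B$, and its conjugate is $F^*/\lambda$.
In Lemma~\ref{dual}(2) for the integrand $\sigma_B$, we may take $v$ with values in the interior of $B$,
so that $F^*(v)$ is bounded. Lemma~\ref{dual}(1) then shows that, as $\lambda\to\infty$, $R_t^\lambda f$
converges to the resolvent associated with $\sigma_B$. The semigroup identity passes to the limit.
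\end{proof}

From now on $J_\#$ denotes the functional of Lemma~\ref{recess}. It is the support function of
\[
K=\overline{\{L_\#^*v:\ v\in C^\infty(\T^d;B)\}},
\]
and $\partial J_\#(f)=\{p\in K:\la p,f\ra=J_\#(f)\}$. The set $K$ does not change if $B$ is
translated, so in the study of $J_\#$ we may assume that $0$ is interior to $B$. Then $J_\#(u)$ is
finite if and only if $L_\#u$ is a finite measure, and in that case it is the mass of the
nonnegative measure $\sigma_B(L_\#u)$.

\begin{lemma}\label{support}
Let $J_\#(f)<\infty$ and $L_\#f=0$ in an open set $U$. Then $L_\#(f-R_t^\#f)=0$ in $U$.
If $f\in\dom\partial J_\#$, then also $L_\#\partial^0J_\#(f)=0$ in $U$.
\end{lemma}

\begin{proof}
Let $\mu=L_\#(f-R_t^\#f)$ and $\nu=L_\#R_t^\#f$. We have
$\sigma_B(\mu+\nu)\le\sigma_B(\mu)+\sigma_B(\nu)$ as measures, and the two sides have the same finite mass
by Theorem~\ref{abstract}(d). They are thus equal, and $\mu=0$ in $U$. The second statement follows by
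dividing by $t$ and letting $t\to0$.
\end{proof}

\subsection{The one-dimensional case}\label{secone}

Fix $\xi$ with $L(\xi)\ne0$. The set $D=L(\xi)^TB$ is a convex body in
$V_\xi:=\ran L(\xi)^T=(\ker L(\xi))^\perp$.

\begin{lemma}\label{oned}
We have $r=1$, and $D$ is a non-obtuse polytope in $V_\xi$. Moreover
$\sigma_D(a-b)=(a-b)\cdot a$ for any two vertices $a,b$ of $D$.
\end{lemma}

\begin{proof}
Consider $L_\#=L(\xi)\partial_y^r$ on $\T$. Then $J_\#(u)=\int_\T\sigma_D(u^{(r)})$ and
$K=\{(-1)^rv^{(r)}:v\in H^r(\T;D)\}$, since the latter set is closed and convex and has $J_\#$ as its
support function. If $f^{(r)}=\sum_je_j\delta_{y_j}$, with distinct points $y_j$, $e_j\in V_\xi$ and
$\sum_je_j=0$, it follows that
\begin{equation}\label{sub1d}
\partial J_\#(f)=\big\{(-1)^rv^{(r)}:\ v\in H^r(\T;D),\ e_j\cdot v(y_j)=\sigma_D(e_j)\ \forall j\big\}
\ne\emptyset .
\end{equation}

Suppose that $r\ge2$. The function $\beta(y)=\sum_{k\ne0}(2\pi k)^{-2r}\cos(2\pi ky)$ is even, of class
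$C^1$ and not constant. Choose $h\in(0,1)$ with $\beta'(h)\ne0$, and let
$f^{(r)}=e(\delta_0-\delta_h)$ with $0\neq e\in V_\xi$. Write $p=\partial^0J_\#(f)=(-1)^rv^{(r)}$ as in
\eqref{sub1d}. By Theorem~\ref{abstract}(c), $L(\xi)p^{(r)}$ is a measure, and by Lemma~\ref{support} it is
supported in $\{0,h\}$. As $L(\xi)$ is injective on $V_\xi$, we get $p^{(r)}=\zeta(\delta_0-\delta_h)$ for some
$\zeta\in V_\xi$, that is,
\[
v(y)=\zeta\,\big(\beta(y)-\beta(y-h)\big)+{\rm const}.
\]
Now $e\cdot v(0)=\max_De\cdot{}>\min_De\cdot{}=e\cdot v(h)$, so that $e\cdot\zeta\ne0$. Since $e\cdot v$ has a
maximum at $0$, we find $0=e\cdot v'(0)=(e\cdot\zeta)\beta'(h)$, a contradiction. Hence $r=1$.

Let $a$ be an exposed point of $D$ and $\Sigma$ an exposed face, exposed by $e_0$ and $e_1$
respectively. We claim that the point $b$ of $\Sigma$ nearest to $a$ satisfies
\begin{equation}\label{angle}
(b-a)\cdot(c-b)\le0\qquad\text{for all }c\in D .
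\end{equation}
For $0<h<1/4$ take $f'=e_0\delta_0+e_1\delta_h-(e_0+e_1)\delta_{1/2}$. By \eqref{sub1d},
$p=\partial^0J_\#(f)=-v'$, where $v$ is affine between the nodes $0,h,1/2$, with $v(0)=a$ and
$v(h)=b_h\in\Sigma$. Since $\|p\|^2=|b_h-a|^2/h+O(1)$, minimality gives $b_h\to b$ as $h\to0$. Let $\tilde v$ be
the piecewise affine function obtained from $v$ by replacing the nodal value $b_h$ with $c$. By
Theorem~\ref{abstract}(c),
\[
0\ \ge\ \la p,-\tilde v'-p\ra=\frac{(b_h-a)\cdot(c-b_h)}{h}+O(1),
\]
and \eqref{angle} follows.

In particular \eqref{angle} holds for any two exposed points $a,b$. This forces the set of exposed points to be
finite (compare \cite{DG}). Otherwise we could find exposed points $a_j\to c$, $a_j\ne c$, with
$(a_j-c)/|a_j-c|\to e$. Dividing $(a_j-a_i)\cdot(c-a_j)\le0$ by $|a_j-c|$ and letting $j\to\infty$, we would get
$(a_i-c)\cdot e\le0$ for all $i$, which is absurd. A convex body is the closed convex hull of its exposed
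points (Straszewicz's theorem, see \cite[\S18]{Rock}), so $D$ is a polytope. The last statement of the lemma
is \eqref{angle} for a pair of vertices.

Let finally $\Sigma$ be a facet with outer normal $n$, and let $a$ be a vertex. For $c\in\Sigma$ the inequality
opposite to \eqref{angle} holds too, by the definition of $b$. Hence $b-a$ is orthogonal to $\Sigma$. The
orthogonal projection onto the hyperplane of $\Sigma$ thus maps all the vertices, and then all of $D$, into
$\Sigma$. If $\Sigma'$ is another facet, with outer normal $n'$, and $c\in\Sigma'\setminus\Sigma$, we deduce that
$c+\lambda n\in D$ for some $\lambda>0$. Therefore $n\cdot n'\le0$.
\end{proof}

\subsection{Thin strips}\label{secstrip}

It remains to compare different directions. Let $\xi,\eta\in\R^N$ be linearly independent. On $\T^2$, with
coordinates $(x,y)$, we consider
\[
L_\e=L(\xi)\partial_y+\e L(\eta)\partial_x,\qquad J_\e(u)=\int_{\T^2}\sigma_B(L_\e u).
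\]
For $\e>0$, Lemmas~\ref{recess} and \ref{support} apply to $J_\e$. We fix a smooth nonconstant function
$h:\T\to[1/4,1/3]$ and let $U=\{0<y<h(x)\}$.

\begin{lemma}\label{onto}
If $L(\xi)$ has maximal rank among the maps $L(\xi')$, $\xi'\in\R^N$, then it is onto.
\end{lemma}

\begin{proof}
By \eqref{N}, it is enough to show that $\ran L(\eta)\subseteq\ran L(\xi)$ for every $\eta$ independent of
$\xi$. If $e\in\ker L(\xi)$, then $L(\eta)e\in\ran L(\xi)$: otherwise $L(\xi+\tau\eta)$ would have a larger rank for
small $\tau\ne0$. As $V_\xi$ is spanned by the differences of vertices of $D$, it remains to consider $e=a-b$, where
$a,b$ are such vertices.

Choose $\tilde a,\tilde b\in B$ with $L(\xi)^T\tilde a=a$ and $L(\xi)^T\tilde b=b$. Let $v^0:\T^2\to B$ be equal to
$\tilde a$ on $\{y=0\}$ and to $\tilde b$ on $\{y=h(x)\}$, and affine in $y$ between these curves. Then
\[
p^0:=L_0^*v^0=\frac{e}{h}\,\one_U-\frac{e}{1-h}\,\one_{\T^2\setminus U}.
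\]
Let $f=6e\one_U$ and $g=f-p^0$. The function $g$ is in $BV$ and is constant in $y$ between the two curves. It jumps by
$\theta e$ across $\{y=0\}$ and by $-\theta e$ across $\{y=h\}$, where $\theta=6-1/h-1/(1-h)>0$. By the last statement of
Lemma~\ref{oned}, $J_0(g)=\la g,L_0^*v^0\ra$. Hence
\[
J_\e(g)-\la g,L_\e^*v^0\ra=O(\e),\qquad\|f-g-L_\e^*v^0\|=O(\e).
\]
By Lemma~\ref{dual}(1), $p^\e:=f-({\rm Id}+\partial J_\e)^{-1}f$ converges to $p^0$ in $L^2$. On the other hand,
$L_\e p^\e=0$ in $U$ by Lemma~\ref{support}. If $\Pi$ is the orthogonal projection onto $(\ran L(\xi))^\perp$, this
gives $\Pi L(\eta)\partial_xp^\e=0$ in $U$. In the limit $(1/h)'\,\Pi L(\eta)e=0$, so that $\Pi L(\eta)e=0$.
\end{proof}

Let $Q(\xi)=L(\xi)L(\xi)^T$. By Lemma~\ref{onto}, the open set $\Xi$ where $Q(\xi)$ is invertible is not empty. For
$\xi\in\Xi$, the map $L(\xi)^T$ is an isometry from $W$, endowed with the quadratic form $v\cdot Q(\xi)v$, onto $V_\xi$.
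By Lemma~\ref{oned}, $B$ is then a polytope, which is non-obtuse for this form.

The condition in the next lemma is of the same kind as those found by Kresin and Maz'ya \cite{KM} for the
invariance of a convex body under a strongly elliptic system. Here no ellipticity is available.

\begin{lemma}\label{edges}
Let $\xi\in\Xi$ and $\eta\in\R^N$, and write $Q=Q(\xi)$, $Q'=\partial_\eta Q(\xi)$. Then the direction of each edge of
$B$ is an eigenvector of $Q^{-1}Q'$.
\end{lemma}

\begin{proof}
If $\eta$ is parallel to $\xi$, then $Q'$ is a multiple of $Q$, so we may assume them independent. Let $n$ be the outer
normal of a facet of $B$, for the original scalar product of $W$, and let $a_0,a_1$ be vertices of this facet. We shall
prove that
\begin{equation}\label{goal}
n\cdot Q^{-1}Q'(a_1-a_0)=0 .
\end{equation}
This means that $Q^{-1}Q'$ preserves the hyperplane $n^\perp$. The lemma follows, since the direction of an edge is an
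intersection of such hyperplanes.

The map $L(\xi)$ is onto, and the interiors of the normal cones of $B$ at its vertices have a dense union. We can thus
find a vertex $a_2$ and vectors $e_0,e_1,e_2\in V$ with zero sum, such that $L(\xi)e_j$ is interior to the normal cone at
$a_j$. Let $C_0,C_1,C_2$ be the curves $\{y=0\}$, $\{y=h(x)\}$, $\{y=1/2\}$. Let $f$ be equal to $e_0$ on $U$, to
$e_0+e_1$ between $C_1$ and $C_2$, and to $0$ elsewhere. The measure $L_\e f$ is carried by the curves $C_j$, with
densities $m_j(x)=L(\xi)e_j+O(\e)$ with respect to $dx$. Hence there is $\kappa>0$ such that, for small $\e$,
\begin{equation}\label{strict}
m_j(x)\cdot(a_j-c)\ge\kappa|a_j-c|\qquad\text{for all }c\in B .
\end{equation}
Let $v^0$ be equal to $a_j$ on $C_j$ and affine in $y$ between the curves. By \eqref{strict},
$L_\e^*v^0\in\partial J_\e(f)$. We can then define $p^\e=\partial^0J_\e(f)$, and $L_\e p^\e=0$ in $U$ by
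Lemma~\ref{support}.

For fixed $\e$, choose $v_k\in C^\infty(\T^2;B)$ such that $L_\e^*v_k\to p^\e$ in $L^2$ and $v_k-v^0$ converges weakly-$*$
in $L^\infty$ to some $w^\e$. Since $\la L_\e^*v_k,f\ra\to J_\e(f)$, it follows from \eqref{strict} that $v_k-v^0\to0$ in
$L^1(C_j)$. Let $\Psi\in C^\infty(\overline U;W)$ vanish on $\partial U$, so that $\Psi\in H^1_0(U;W)$. Integrating by
parts, we obtain
\[
0=\int_Up^\e\cdot L_\e^*\Psi=\lim_k\int_UL_\e^*v_k\cdot L_\e^*\Psi
=\int_Uw^\e\cdot L_\e L_\e^*\Psi+\int_U\Psi\cdot L_\e L_\e^*v^0 .
\]
Now $-L_\e L_\e^*=Q\partial_y^2+\e Q'\partial_x\partial_y+\e^2Q(\eta)\partial_x^2$, the functions $w^\e$ are uniformly
bounded, and $v^0=a_0+(a_1-a_0)y/h$ in $U$. Therefore
\begin{equation}\label{expan}
\int_Uw^\e\cdot Q\Psi_{yy}+\e\int_Uw^\e\cdot Q'\Psi_{xy}+\e\int_U\Psi\cdot Q'v^0_{xy}=O(\e^2).
\end{equation}
As $Q\Psi_{yy}$ can be any smooth function on $\overline U$, we first deduce that $w^\e\rightharpoonup0$ in $U$ as
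$\e\to0$.

Next we choose $\Psi=\rho(x)\,y\,(h(x)-y)\,Q^{-1}n$, with $\rho\ge0$ smooth. In $U$ we have $n\cdot v^0=\sigma_B(n)$,
hence $n\cdot w^\e\le0$, and the first integrand in \eqref{expan} is $-2\rho\,n\cdot w^\e\ge0$. Dividing by $\e$ and letting
$\e\to0$, we get
\[
0\ \ge\ \int_U\Psi\cdot Q'v^0_{xy}=-\frac16\ n\cdot Q^{-1}Q'(a_1-a_0)\int_\T\rho\,hh'\,dx .
\]
Since $h'$ takes both signs and $\rho\ge0$ is arbitrary, \eqref{goal} follows.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}$\Rightarrow${\rm(iii)}]
We already know that $r=1$. Fix $\xi_0\in\Xi$. By Lemma~\ref{cox} we have $W=W_1\oplus\dots\oplus W_m$ and
$B=B_1+\dots+B_m$, where the $W_l$ are orthogonal for $Q(\xi_0)$ and $B_l$ is a non-obtuse simplex for the norm
$|v|_l^2=v\cdot Q(\xi_0)v$ on $W_l$.

Let $\xi\in\Xi$ and $\eta\in\R^N$. If $a_0,a_1,\dots$ are the vertices of $B_l$, each $a_i-a_j$ is the direction of an
edge of $B$. By Lemma~\ref{edges}, the vectors $a_i-a_0$, which form a basis of $W_l$, and their differences are
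eigenvectors of $Q(\xi)^{-1}\partial_\eta Q(\xi)$. This map is therefore scalar on $W_l$. In other words, all the derivatives
of the function $\xi\mapsto Q(\xi)|_{W_l}$, which does not vanish in $\Xi$, are parallel to the function itself.
Its values thus lie on a fixed line for $\xi$ near $\xi_0$, and for all $\xi$ since it is a polynomial. So
$Q(\xi)|_{W_l}=q_l(\xi)Q(\xi_0)|_{W_l}$, where $q_l$ is a quadratic form with $q_l(\xi_0)=1$. By the orthogonality of the
$W_l$ we get \eqref{formL}, which also shows that $q_l\ge0$.

Finally, $L(\xi_0)$ being onto, Lemma~\ref{homog} provides $z_0$ such that $F(z_0+\cdot)-F(z_0)$ is one-homogeneous on $W$.
Then $F=F(z_0)+\sigma_B(\cdot-z_0)$, with $B=\dom F^*$, and $F^*(0)=0$ gives $F(z_0)=0$. This is \eqref{formF}, and the proof of
Theorem~\ref{main} is complete.
\end{proof}

\section{Examples}\label{secex}

\subsection{Norms and differential forms}

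When the integrand is a norm, the list reduces to sums of mutually orthogonal divergences.

\begin{corollary}\label{norms}
Assume \eqref{N} and let $F$ be a norm. Then $J$ has the resolvent property if and only if
\[
F(Lu)=\sum_{l=1}^m|\Div(A_lu)|\qquad\text{for all smooth }u,
\]
where $A_l:V\to\R^N$ are nonzero linear maps and $A_lA_j^T$ is skew-symmetric for $l\ne j$.
\end{corollary}

\begin{proof}
If (iii) holds, then $F=\sigma_B$ with $B=-B$, so each simplex $B_l$ is a segment $[-b_l,b_l]$ and
$F(z)=\sum_l|b_l\cdot z|$. Define $A_l$ by $A_l^T\xi=L(\xi)^Tb_l$. Then $b_l\cdot Lu=\Div(A_lu)$, and \eqref{formL} says that
$A_l\ne0$ and $\xi\cdot A_lA_j^T\xi=0$ for $l\ne j$. Conversely, such a functional satisfies (iii) with $W=\R^m$,
$B=[-1,1]^m$ and $q_l(\xi)=|A_l^T\xi|^2$.
\end{proof}

With $m=1$ we recover \cite[Theorem~1]{BCNO}. With $N=m=2$, $A_1={\rm Id}$ and $A_2$ the rotation by $\pi/2$, we get the
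combination of divergence and rotation considered in \cite{BBCN}. For $N=m=4$ one can take the left multiplications by the
quaternions $1,i,j,k$.

\begin{corollary}
Let $0\le k\le N-1$ and let $F$ be any norm on $\Lambda^{k+1}\R^N$. The functional $\int_\Om F({\rm d}\omega)$ on $k$-forms has
the resolvent property if and only if $k=N-1$. If $k\le N-2$, then for a residual set of data $\omega_0$ there are times
$t_n\to0$ with $S_{t_n}\omega_0\ne R_{t_n}\omega_0$.
\end{corollary}

\begin{proof}
Condition \eqref{N} holds. For $\xi\ne0$ the symbol $\omega\mapsto\xi\wedge\omega$ has rank $\binom{N-1}{k}$, which equals
$\binom{N}{k+1}$ only for $k=N-1$. In that case Corollary~\ref{norms} applies with $m=1$.
\end{proof}

The case $k=0$ shows that in dimension $N\ge2$ no choice of the anisotropy makes the Total Variation flow equivalent to
\eqref{rof}. The same generic failure occurs for every norm of the symmetric gradient when $N\ge2$, and for every operator of
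order $r\ge2$, such as the Laplacian or the Hessian. By Theorem~\ref{abstract}, each of these functionals has subgradients of
minimal norm which are not eigenvectors.

\subsection{The vector-valued Hele-Shaw flow}

Let $\Om$ be bounded, let $u=(u_1,\dots,u_m)$ with $u_i:\Om\to\R^N$, and set $\Div u=(\Div u_1,\dots,\Div u_m)$. Given a
convex body $B\subset\R^m$ containing $0$, the functional $J(u)=\int_\Om\sigma_B(\Div u)$ is the support function of
$\{-\nabla v:v\in H^1_0(\Om;B)\}$. Its flow reads $u_t=\nabla v$ with $v(t)\in H^1_0(\Om;B)$, and we set
$w(t)=\int_0^tv(s)\,ds$, so that $u(t)=u_0+\nabla w(t)$. Formally, $\mu=\Div u$ solves
\[
\mu_t=\Delta v,\qquad v\in\partial\sigma_B(\mu),
\]
which for $B=[-1,1]$ is the generalized Hele-Shaw flow of \cite{BCNO}.

\begin{corollary}\label{hele}
The function $w(t)$ solves the obstacle problem
\begin{equation}\label{obst}
\min\left\{\half\int_\Om|u_0+\nabla w|^2\,dx:\ w\in H^1_0(\Om;\R^m),\ w\in tB\ \text{a.e.}\right\}
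\end{equation}
for all $u_0\in L^2$ and $t>0$ if and only if $B$ is a non-obtuse polytope. In this case, for each facet $\Sigma$ of $B$, the contact
set $\{w(t)\in t\Sigma\}$ is nonincreasing in $t$, up to negligible sets. If moreover $0$ is interior to $B$ and $\Div u_0$ is a
finite measure, then
\begin{equation}\label{ls}
\sigma_B(\Div u_0)=\sigma_B(\Div u(t))+\sigma_B(-\Delta w(t))\qquad\text{as measures in }\Om .
\end{equation}
\end{corollary}

\begin{proof}
Problem \eqref{obst} is the dual of \eqref{rof}, so the first condition is the resolvent property. Here
$|L(\xi)^Tv|^2=|\xi|^2|v|^2$, hence (iii) says that $B$ is an orthogonal product of non-obtuse simplices in $\R^m$, and
Lemma~\ref{cox} applies. If $n$ is the outer normal of $\Sigma$, the function
$t\sigma_B(n)-n\cdot w(t)=\int_0^t(\sigma_B(n)-n\cdot v(s))\,ds$ is nonnegative and nondecreasing in $t$, and it vanishes exactly on the
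contact set. Finally, \eqref{ls} follows from Theorem~\ref{abstract}(d) as in the proof of Lemma~\ref{support}.
\end{proof}

For $B=[-1,1]$, identity \eqref{ls} is the inequality $(\Div u(t))^\pm\le(\Div u_0)^\pm$ of \cite{BCNO}. See also \cite{GL} for a local
estimate for the vectorial Total Variation in one dimension.

\begin{remark}\rm
The convex hull of $0$ and of the canonical basis of $\R^m$ is a non-obtuse simplex. Hence the flow of
$\int\max\{0,\Div u_1,\dots,\Div u_m\}$, which does not split into scalar flows, is given by \eqref{obst} for every $m$. On the
other hand, for $m\ge2$ the functional $\int|\Div u|_{\ell^p}$ has the resolvent property only if $p=1$, or if $p=\infty$ and
$m=2$. The translation $z_0$ in \eqref{formF} also has a role: for $m=1$ the functional $\int(\Div u-1)^+$ has the property, while
$\int(|\Div u|-1)^+$ does not.
\end{remark}

\end{document}
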